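\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\hyp}{\mathbf H}
\newcommand{\Teich}{Teichm\"uller}

\title{Stable \Teich\ quasigeodesics\\ without ending laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mosher and Bowditch proved that a cobounded lipschitz path in the \Teich\ space of a closed surface is a quasigeodesic, uniformly close to a geodesic, whenever the hyperbolic plane bundle over it is Gromov hyperbolic. We give a short proof, with uniform constants, for segments, rays and lines. Two pigeonhole arguments show that from any point of a segment of the path, each closed curve grows toward one of the two endpoints at essentially the greatest possible rate. Kerckhoff's formula and the triangle inequality then locate the geodesic.
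\end{abstract}

\section{Introduction}

\subsection{Stable \Teich\ quasigeodesics}

The Morse lemma says that quasigeodesics in a Gromov hyperbolic space stay close to geodesics. The \Teich\ space $\T$ of a closed oriented surface $S$ of genus at least $2$ is not hyperbolic \cite{MasurWolf}, and the Morse lemma fails there even for quasigeodesics which are \emph{cobounded}, that is, which project to a bounded subset of the moduli space $\M$ \cite{MasurMinsky}.

A path $\gamma$ in $\T$ is a family of hyperbolic surfaces. Their universal covers fit together to form a metric space $\HH_\gamma$, the canonical hyperbolic plane bundle over $\gamma$. Mosher \cite[Theorem 1.1]{Mosher} and, independently, Bowditch \cite{Bowditch} found that hyperbolicity of this space restores the conclusion of the Morse lemma.

\begin{theorem}[Hyperbolicity implies stability]
\label{main}
Given a bounded set $\B\subset\M$ and numbers $\rho\ge1$, $\delta\ge0$, there are constants $\lambda\ge 1$ and $\eta,A\ge0$ with the following property. Let $I\subset\R$ be closed and connected, and let $\gamma\colon I\to\T$ be a $\rho$--lipschitz path whose projection to $\M$ lies in $\B$. If $\HH_\gamma$ is $\delta$--hyperbolic, then $\gamma$ is a $\lambda,\eta$ quasigeodesic, and $\gamma(I)$ is at Hausdorff distance at most $A$ from the image of a \Teich\ geodesic $g\colon I\to\T$ that agrees with $\gamma$ on $\partial I$.
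\end{theorem}

Here $g$ is parameterized proportionally to arc length. The purpose of this paper is to give a simpler proof of the theorem.

\paragraph{Remark} The theorem is used in \cite{FarbMosher} to show that hyperbolic surface group extensions come from convex cocompact groups. It is used in \cite{Mosher} to rebuild Minsky's models \cite{MinskyELC} for ends of hyperbolic $3$--manifolds of bounded geometry. These applications need only the statement, and we do not revisit them.

\paragraph{Remark} Beyond the construction of $\HH_\gamma$ and textbook facts about surfaces and \Teich\ space, we quote three results: the Morse lemma in hyperbolic spaces, Kerckhoff's distance formula, and the comparison of extremal length with hyperbolic length over a compact part of $\M$. They are stated in Section~\ref{prelim}.

\subsection{Earlier work}

Mosher's proof begins with the flaring condition of Bestvina and Feighn \cite{BF}. Using a connection on the bundle of geodesic flows, obtained from the theory of normally hyperbolic systems, he transfers flaring to lengths of measured laminations. He then constructs ending laminations, proves that they fill, and bounds the distance to the geodesic they determine by a compactness argument in a space of paths and laminations. Pal \cite{Pal} adapts this argument to punctured surfaces. Bowditch \cite{Bowditch} also constructs an ending lamination, and establishes a dynamical property of it that implies unique ergodicity. Hamenst\"adt \cite{Ham} gives a related criterion for stability in terms of the curve graph. Her proof uses the hyperbolicity and the boundary of that graph, together with Mosher's compactness argument; see also Kent and Leininger \cite{KL}.

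The proof below works with finitely many closed curves at a time. It needs no ending laminations, no exponential flaring, no limits of bundles and no curve graph. The geodesic does not have to be constructed: it is the one joining two given points of the path.

Several ingredients have precedents. Sections of a bundle built from centers of ideal triangles go back to Mosher \cite{Mosher96}; see also Mj and Sardar \cite{MjSardar}. Lemma~\ref{gate} is a weak form of the necessity of flaring \cite{Gersten}, \cite[Lemma 5.2]{FarbMosher}. Our gates play the part of the long legal segments of train track theory \cite{BFH}, and Lemma~\ref{closing} is in the spirit of the Anosov closing lemma. Induction on the complexity of a subsurface, as in Lemma~\ref{filling}, is a standard device; compare \cite{BBKL}. The use of curves of nearly maximal growth to obtain stability comes from the contraction theorems of Minsky \cite{MinskyQP} and, in Outer space, Algom-Kfir \cite{AK}. Those theorems concern paths already known to be geodesics. What is new here is a direct derivation of maximal growth from the hyperbolicity of $\HH_\gamma$.

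\subsection{An outline of the proof of Theorem \ref{main}}

Write $\ell_t(c)$ for the length of a closed curve $c$ on the surface $\gamma(t)$, and fix $a\le s\le b$ in $I$. The main estimate, Proposition~\ref{growth}, says that for every $c$ there is an endpoint $e\in\{a,b\}$ with
\[
\frac{\ell_e(c)}{\ell_s(c)}\ \gtrsim\ \exp d_\T(\gamma(s),\gamma(e)).
\]
By the triangle inequality, some point $y$ of the geodesic from $\gamma(a)$ to $\gamma(b)$ is at least as close to each endpoint as $\gamma(s)$ is. The estimate then prevents any curve from being much shorter at $y$ than at $\gamma(s)$, so $y$ is close to $\gamma(s)$.

The estimate is proved in three steps. First, two geodesics of $\widetilde S$ that are far apart at time $t$ remain a definite distance apart at time $a$ or at time $b$. This is the only use of $\delta$--hyperbolicity. Second, we close up a piece of $c$ to get a curve $c_t$ of bounded length at time $t$ which, toward one of the two endpoints, grows no faster than $c$ does. Third, we do this at a bounded number of times near $s$, and show that the curves associated to one of the endpoints fill $S$. The growth of a short filling system controls \Teich\ distance, and hence so does the growth of $c$.

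\section{Preliminaries}
\label{prelim}

\subsection{Coarse geometry}

A $\lambda,\eta$ \emph{quasigeodesic} is a map $f$ from an interval to a metric space satisfying
\[
\lambda^{-1}|s-t|-\eta\le d(f(s),f(t))\le\lambda|s-t|+\eta .
\]
By the \emph{Morse lemma} \cite[III.H.1.7]{BH}, a $\lambda,\eta$ quasigeodesic segment in a $\delta$--hyperbolic geodesic space is within Hausdorff distance $D(\delta,\lambda,\eta)$ of any geodesic with the same endpoints. It follows that each side of a quadrilateral of such quasigeodesics lies in a uniform neighborhood of the other three. In $\hyp^2$ the Morse lemma also holds for quasigeodesic lines.

We need three elementary facts about $\hyp^2$. In the last two, $P=pp'$ and $Q=qq'$ are geodesics whose ideal endpoints are distinct and occur in the cyclic order $p,p',q',q$, and $w$ is the distance between $P$ and $Q$.
\begin{itemize}
\item[(H1)] In an ideal triangle, the foot of the perpendicular from a vertex to the opposite side is within distance $1$ of all three sides. The set of points within distance $r$ of all three sides has diameter bounded in terms of $r$.
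\item[(H2)] The feet $z,z'$ of the perpendiculars from $p',q'$ to $pq$ satisfy $w-\log4\le d(z,z')\le w$.
\item[(H3)] If $w\ge1$, then every geodesic segment from $P$ to $Q$ passes within distance $2$ of the midpoint of their common perpendicular.
\end{itemize}
For (H2), put $(p,p',q',q)=(0,1,u,\infty)$ in the upper half plane. Then $d(z,z')=\log u$ and $u=\cosh^2(w/2)$. For (H3), the segment stays in the convex hull of $P\cup Q$ and crosses the perpendicular bisector of the common perpendicular. The bisector meets the hull in an arc centered at the midpoint, whose half-length $r$ satisfies $\sinh r\,\sinh(w/2)=1$. Thus $r<2$.

\subsection{Surface geometry and topology}

See \cite{Primer} for background. A \emph{closed curve} is a nontrivial conjugacy class in $\pi_1S$; it need not be simple or primitive. Its geodesic length on $x\in\T$ is $\ell_x(c)$, and $i(\cdot,\cdot)$ denotes geometric intersection number. Both are extended to finite sets of curves by summing.

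\paragraph{\Teich\ distance}
The \Teich\ metric $d_\T$ is proper and uniquely geodesic. For a simple closed curve $\alpha$, let $E_x(\alpha)$ be the square root of its extremal length on $x$. Kerckhoff's formula \cite{Kerckhoff} states that for all $x,y\in\T$,
\begin{equation}
\label{kerckhoff}
\exp d_\T(x,y)=\sup_{\alpha\text{ simple}}\frac{E_x(\alpha)}{E_y(\alpha)} .
\end{equation}
Let $\T_\B$ be the preimage of a bounded set $\B\subset\M$. There are constants $\epsilon>0$ and $C_0\ge1$, depending only on $\B$, such that for $x\in\T_\B$ every closed curve has length at least $\epsilon$, some simple closed curve has length at most $C_0$, and
\begin{equation}
\label{compare}
C_0^{-1}\ell_x(\alpha)\le E_x(\alpha)\le C_0\,\ell_x(\alpha)\qquad\text{for all simple }\alpha .
\end{equation}
The standard comparison \eqref{compare} holds because $E_x(\alpha)/\ell_x(\alpha)$ extends to a positive, continuous, mapping class invariant function on the product of $\T$ with the compact space of projective measured foliations.

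\paragraph{Filling}
For a finite set $\C$ of closed curves, let $\C^\perp$ be the set of simple closed curves $\alpha$ with $i(\alpha,\C)=0$. We say that $\C$ \emph{fills} if $\C^\perp=\emptyset$. Let $\partial\C$ consist of those members of $\C^\perp$ that cross no member of $\C^\perp$. By definition $\partial\C$ depends only on $\C^\perp$. Put $\xi=3\operatorname{genus}(S)-3$. The next two lemmas are standard, and we include their proofs.

\begin{lemma}
\label{subsurface}
\begin{enumerate}
\item[\rm(1)] If $\C$ is nonempty and does not fill, then $\partial\C\ne\emptyset$. For any $\C$, every $\alpha\in\partial\C$ satisfies $\ell_x(\alpha)\le2\ell_x(\C)$ for all $x\in\T$.
\item[\rm(2)] There is an integer $\nu(\C)\in[0,2\xi]$ such that $\C'\subset\C$ implies $\nu(\C')\ge\nu(\C)$, with equality only if $\C'^\perp=\C^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $\C$ by geodesics on $x$. Remove a thin regular neighborhood of their union, discard the complementary discs, and call the remaining subsurface $Z$. Its boundary curves are essential. Since geodesics realize intersection numbers, $\C^\perp$ is the set of simple closed curves that can be isotoped into $Z$. A nonperipheral curve in a component of $Z$ is crossed by another such curve, so $\partial\C$ is the set of boundary curves of $Z$. Each of these is homotopic to a loop in the union of the geodesics that runs over each edge at most twice. This proves (1).

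A maximal set $\mu\subset\C^\perp$ of pairwise disjoint curves consists of $\partial\C$ together with the \emph{inner} curves of a pants decomposition of the non-annular components of $Z$. Let $\nu(\C)$ be the number of curves of $\mu$, with inner curves counted twice. This does not depend on $\mu$. The set $\mu$ and its subset of inner curves determine $\C^\perp$, which consists of $\mu$ and the simple closed curves that cross $\mu$ but do so only along inner curves. If $\C'\subset\C$, extend $\mu$ to a maximal such set $\mu'\subset\C'^\perp$. Inner curves remain inner, so $\nu(\C')\ge\nu(\C)$. Equality forces $\mu'=\mu$ with the same inner curves, which proves (2).
\end{proof}

\begin{lemma}
\label{distance}
There is $C_1=C_1(\B)$ such that if $x,y\in\T_\B$ and $\C$ fills, then
\[
\exp d_\T(x,y)\le C_1\,\ell_x(\C)\,\ell_y(\C).
\]
\end{lemma}

\begin{proof}
The geodesics of $\C$ cut $x$ into discs of perimeter at most $2\ell_x(\C)$. A simple closed geodesic $\alpha$ either lies in their union, or is cut by them into at most $i(\alpha,\C)$ arcs, each no longer than half the perimeter of its disc. In both cases $\ell_x(\alpha)\le\ell_x(\C)\,i(\alpha,\C)$.

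On $y$, a closed geodesic of length $\ell$ can be cut into at most $4\ell/\epsilon$ arcs of length at most $\epsilon/3$, and two such arcs cross at most once. Hence $i(\alpha,\C)\le16\epsilon^{-2}\ell_y(\alpha)\ell_y(\C)$. Together these inequalities bound $\ell_x(\alpha)/\ell_y(\alpha)$ by $16\epsilon^{-2}\ell_x(\C)\ell_y(\C)$. Now apply \eqref{compare} and \eqref{kerckhoff}.
\end{proof}

\paragraph{The hyperbolic plane bundle}
We recall the definition from \cite{FarbMosher,Mosher}. Fix a smooth, mapping class invariant connection on the canonical bundle of hyperbolic surfaces over $\T$. Suppose that $\gamma\colon I\to\T$ is \emph{piecewise affine}, that is, a concatenation of constant speed geodesics. Trivializing along $\gamma$ by the connection and passing to universal covers gives
\[
\HH_\gamma=\widetilde S\times I\qquad\text{with metric}\qquad m_t+dt^2,
\]
where $m_t$ is a $\pi_1S$--invariant hyperbolic metric on $\widetilde S$ representing $\gamma(t)$. Let $d$ be the resulting geodesic metric on $\HH_\gamma$, and let $\HH_t$ be the fiber over $t$, with its hyperbolic distance $d_t$.

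Suppose that $\gamma$ is $\rho$--lipschitz and lies in $\T_\B$. Smoothness of the connection and compactness of $\overline\B$ bound the logarithmic derivative of $m_t$. So there is $K=K(\B,\rho)\ge1$ such that
\begin{equation}
\label{bilip}
\text{the identity of $\widetilde S$ is a $K^{|s-t|}$--bilipschitz map }\HH_s\to\HH_t .
\end{equation}
In particular $\ell_t(c)\le K^{|s-t|}\ell_s(c)$, where $\ell_t=\ell_{\gamma(t)}$. The projection $\HH_\gamma\to I$ is $1$--lipschitz. A path of length $r$ starting in $\HH_t$ therefore stays over $[t-r,t+r]$, and projecting it to $\HH_t$ gives
\begin{equation}
\label{proper}
r\le d_t(z,z')\le rK^r\qquad\text{for }z,z'\in\HH_t\text{ with }d(z,z')=r .
\end{equation}

For a general cobounded lipschitz path, $\HH_\gamma$ is defined using a piecewise affine approximation. The choice does not matter: two piecewise affine $\rho$--lipschitz paths in $\T_\B$ at pointwise distance at most $r$ have quasi-isometric bundles, with constants depending only on $\B,\rho,r$ \cite[Proposition 4.2]{FarbMosher}.

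\section{Proof of Theorem \ref{main}}

\subsection{Setting up the proof}

Let $\gamma$ be as in the theorem. On each interval $I\cap[n,n+1]$, $n\in\Z$, replace $\gamma$ by the constant speed geodesic with the same endpoints. This fixes $\gamma$ on $\partial I$ and moves it by at most $\rho$, so it changes the constants in the hypothesis and the conclusion in a uniform way. We may thus assume that $\gamma$ is piecewise affine. From now on a \emph{constant} depends only on $S,\B,\rho,\delta$, and all times lie in $I$.

The maps \eqref{bilip} identify the circles at infinity of all the fibers. A \emph{line} is a pair of distinct points of this circle, and we realize it as a geodesic in each $\HH_t$. Whether two lines cross, and whether one line separates two others, can be read from the cyclic order of their endpoints. These relations therefore do not depend on $t$. Each nontrivial element of $\pi_1S$ has an invariant line, its axis.

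\subsection{Gates}

A \emph{gate} $G$ is a pair of lines that do not cross and have no common endpoint. Its \emph{width} $w_t(G)$ is the distance between the two lines in $\HH_t$.

\begin{lemma}[Wide gates are open at one end]
\label{gate}
There is a constant $W\ge1$ such that if $a\le t\le b$ and $w_t(G)\ge W$, then
\[
w_e(G)\ge1+\tfrac12|e-t|\qquad\text{for some }e\in\{a,b\}.
\]
\end{lemma}

\begin{proof}
Label the endpoints of $G$ as in (H2), and for $u\in[a,b]$ let $z_u,z'_u\in\HH_u$ be the two feet described there. Suppose $|u-v|\le1$. By \eqref{bilip} and the Morse lemma in $\hyp^2$, the map $\HH_u\to\HH_v$ takes $z_u$ to a point at bounded distance from all three sides of the ideal triangle $pp'q$. By (H1) this point is at bounded distance from $z_v$. Hence there is a constant $C$ such that
\[
|u-v|\le d(z_u,z_v)\le C(|u-v|+1)\qquad\text{for all }u,v\in[a,b],
\]
and likewise for $z'$. So $z$ and $z'$ are uniform quasigeodesics in $\HH_\gamma$. Complete them to a quadrilateral with geodesics $[z_a,z'_a]$ and $[z_b,z'_b]$ of $\HH_\gamma$, whose lengths are at most $w_a(G)$ and $w_b(G)$. Since $\HH_\gamma$ is $\delta$--hyperbolic, $z_t$ is within a constant distance $D$ of one of the other three sides.

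Assume that $w_e(G)<1+\frac12|e-t|$ for both $e$. If $z_t$ is within $D$ of $[z_e,z'_e]$, then $|e-t|\le D+w_e(G)$. This gives $|e-t|\le2D+2$ and $w_e(G)\le D+2$, so $d(z_t,z'_e)\le2D+2$. In every case, then, $d(z_t,z'_u)\le2D+2$ for some $u\in[a,b]$. It follows that $|u-t|\le2D+2$, and so
\[
d(z_t,z'_t)\le r:=2D+2+C(2D+3).
\]
By \eqref{proper} and (H2) we get $w_t(G)\le rK^r+\log4$. Any larger constant serves as $W$.
\end{proof}

\begin{corollary}[No curve stays short]
\label{short}
If a closed curve $c$ has $\ell_a(c)\le r$ and $\ell_b(c)\le r$, then $|b-a|\le\tau(r):=4r\lceil W/\epsilon\rceil$.
\end{corollary}

\begin{proof}
Represent $c$ by an element of $\pi_1S$. Let $t=(a+b)/2$ and $m=\lceil W/\epsilon\rceil$, and let $P$ be a line perpendicular to the axis of $c$ in $\HH_t$. The gate $G=\{P,c^mP\}$ has $w_t(G)=m\ell_t(c)\ge W$. For $e\in\{a,b\}$, the line $P$ still crosses the axis in $\HH_e$, so $w_e(G)\le m\ell_e(c)\le mr$. Lemma~\ref{gate} gives $|b-a|/4\le mr$.
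\end{proof}

\subsection{Closing up}

The next lemma replaces an arbitrary curve by a short one that grows no faster.

\begin{lemma}[Closing]
\label{closing}
There is a constant $R$ with the following property. For any $a\le t\le b$ and any closed curve $c$, there are a closed curve $h$ and an endpoint $e\in\{a,b\}$ such that
\[
\ell_t(h)\le R\qquad\text{and}\qquad\ell_e(h)\le R\,\frac{\ell_e(c)}{\ell_t(c)} .
\]
\end{lemma}

\begin{proof}
For a unit tangent vector $v$ of $\HH_t$, let $P(v,r)$ be the line that crosses the geodesic tangent to $v$ perpendicularly in $\HH_t$, at signed distance $r$ from the base point of $v$. The gate
\[
G(v)=\{P(v,-W/2),\,P(v,W/2)\}
\]
has width $W$ at time $t$. By continuity and the homogeneity of $\hyp^2$, there is a constant $\theta\in(0,1)$ such that whenever $v'$ is within $\theta$ of $v$ in the unit tangent bundle, both lines of $G(v')$ separate $P(v,-W)$ from $P(v,W)$. The surfaces $\gamma(t)$ have fixed area and injectivity radius at least $\epsilon/2$. So there is a constant $M$ such that among any $M$ unit tangent vectors of $\HH_t$, one can be moved to within $\theta$ of another by an element of $\pi_1S$. Put $L=2WM$.

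\emph{Choosing a piece of $c$.} Represent $c$ by an element of $\pi_1S$. Let $P_0,P_1,\dots$ be lines perpendicular to its axis in $\HH_t$, spaced $L$ apart in the direction of translation. In every fiber $\HH_u$ these lines are disjoint and cross the axis in the same order. Let $\sigma_k^u$ be the segment of the axis in $\HH_u$ between $P_k$ and $P_{k+1}$, and let $|\sigma_k^u|$ be its length.

Choose $n$ with $nL\ge\ell_t(c)$, and let $m=\lceil nL/\ell_t(c)\rceil\le 2nL/\ell_t(c)$. The line $c^mP_0$ equals $P_n$ or lies beyond it, in $\HH_t$ and hence in every fiber. Therefore $\sum_{k<n}|\sigma_k^u|\le m\ell_u(c)$ for every $u$, and so
\[
\sum_{k=0}^{n-1}\left(\frac{|\sigma_k^a|}{\ell_a(c)}+\frac{|\sigma_k^b|}{\ell_b(c)}\right)\le2m\le\frac{4nL}{\ell_t(c)} .
\]
We can thus fix $k$ such that
\begin{equation}
\label{average}
|\sigma_k^e|\le4L\,\frac{\ell_e(c)}{\ell_t(c)}\qquad\text{for both }e\in\{a,b\}.
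\end{equation}

\emph{Closing it up.} Cut $\sigma_k^t$ into $M$ segments of length $2W$, and let $v_1,\dots,v_M$ be the forward unit tangent vectors at their midpoints. There are $i\ne j$ and $h\in\pi_1S$ such that $hv_i$ is within $\theta$ of $v_j$. The distance between the base points of $v_i$ and $v_j$ lies between $2W$ and $L-2W$. Hence $h\ne1$ and $\ell_t(h)\le L$.

Let $G=G(v_i)$, so that $hG=G(hv_i)$. By the choice of $\theta$, each line of $G$ and each line of $hG$ separates $P_k$ from $P_{k+1}$. By Lemma~\ref{gate} there is $e\in\{a,b\}$ with $w_e(G)\ge1$. Now work in $\HH_e$, and let $o$ be the midpoint of the common perpendicular of $G$. The segment $\sigma_k^e$ joins $P_k$ to $P_{k+1}$, so it crosses both lines of $G$ and both lines of $hG$. Thus $|\sigma_k^e|\ge1$, and by (H3) the segment passes within distance $2$ of both $o$ and $ho$. Consequently
\[
\ell_e(h)\le d_e(o,ho)\le|\sigma_k^e|+4\le5|\sigma_k^e| .
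\]
By \eqref{average}, the lemma holds with $R=20L$.
\end{proof}

\subsection{Filling}

The endpoint supplied by Lemma~\ref{closing} may vary with $t$. For this reason the next lemma allows two classes of curves. We keep the constant $R$.

\begin{lemma}[Short curves fill]
\label{filling}
There is a constant $N\in\Z_+$ with the following property. Suppose that for each of the times $t=s,s+1,\dots,s+N-1$ we are given a closed curve $c_t$ with $\ell_t(c_t)\le R$, and that these times are divided into two classes. Then the curves belonging to one of the two classes fill.
\end{lemma}

\begin{proof}
Define $N_0=1$ and, inductively,
\[
r_k=2N_kK^{N_k}R,\qquad N_{k+1}=N_k+\lceil\tau(r_k)\rceil+1 .
\]
Let $N=N_{4\xi+1}$, and suppose that neither class fills. A \emph{block} is a set $J$ of consecutive times from our list. For $i=1,2$, let $\C_i(J)$ be the set of curves $c_t$ with $t\in J$ in class $i$. With $\nu$ as in Lemma~\ref{subsurface}, put
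\[
\nu(J)=\nu(\C_1(J))+\nu(\C_2(J))\in[0,4\xi].
\]
We claim that each block $J$ of size $N_{k+1}$ contains a block of size $N_k$ on which $\nu$ is strictly larger. Applying this $4\xi+1$ times gives a contradiction.

Let $J'$ and $J''$ consist of the first and the last $N_k$ times of $J$. If the claim fails for both, then Lemma~\ref{subsurface}(2) gives
\[
\C_i(J')^\perp=\C_i(J)^\perp=\C_i(J'')^\perp\qquad(i=1,2).
\]
Choose $i$ with $\C_i(J')\ne\emptyset$. This set does not fill, so by Lemma~\ref{subsurface}(1) there is a curve $\alpha$ in $\partial\C_i(J')=\partial\C_i(J'')$. By the same lemma and \eqref{bilip}, the length of $\alpha$ is at most $r_k$ at the first time of $J'$, and also at the first time of $J''$. These times differ by $N_{k+1}-N_k>\tau(r_k)$, contrary to Corollary~\ref{short}.
\end{proof}

\subsection{Growth of closed curves}

\begin{proposition}[Maximal growth]
\label{growth}
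There is a constant $C_2\ge1$ such that for any $a\le s\le b$ and any closed curve $c$, there is $e\in\{a,b\}$ with
\[
\exp d_\T(\gamma(s),\gamma(e))\le C_2\,\frac{\ell_e(c)}{\ell_s(c)} .
\]
\end{proposition}

\begin{proof}
If $b-s<N$, take $e=b$. The left side is then at most $\exp(\rho N)$, while $\ell_b(c)/\ell_s(c)\ge K^{-N}$.

Otherwise, apply Lemma~\ref{closing} to $c$ at each of the times $t=s,\dots,s+N-1$. This gives curves $c_t$ and endpoints $e(t)\in\{a,b\}$. By Lemma~\ref{filling} there is $e$ such that $\C=\{c_t: e(t)=e\}$ fills. By \eqref{bilip} we have $\ell_s(c_t)\le K^NR$ and $\ell_t(c)\ge K^{-N}\ell_s(c)$. Therefore
\[
\ell_s(\C)\le NK^NR\qquad\text{and}\qquad\ell_e(\C)\le NK^NR\,\frac{\ell_e(c)}{\ell_s(c)} .
\]
The proposition follows from Lemma~\ref{distance}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $a\le b$ in $I$. Let $g_{ab}$ be the \Teich\ geodesic from $\gamma(a)$ to $\gamma(b)$, and let $\Delta$ be its length.

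\paragraph{The Hausdorff distance}
For $s\in[a,b]$, let $y(s)$ be the point of $g_{ab}$ at distance $\min\{d_\T(\gamma(a),\gamma(s)),\Delta\}$ from $\gamma(a)$. The map $y$ is continuous and takes $a,b$ to the endpoints of $g_{ab}$, so it is onto. The triangle inequality gives
\[
d_\T(y(s),\gamma(e))\le d_\T(\gamma(s),\gamma(e))\qquad\text{for both }e\in\{a,b\}.
\]
Let $\alpha$ be any simple closed curve, and let $e$ be the endpoint that Proposition~\ref{growth} provides for $\alpha$ and $s$. Using \eqref{compare} at $\gamma(s)$ and $\gamma(e)$, and then \eqref{kerckhoff}, we obtain
\begin{align*}
E_{\gamma(s)}(\alpha)
&\le C_0^2C_2\,E_{\gamma(e)}(\alpha)\exp\bigl(-d_\T(\gamma(s),\gamma(e))\bigr)\\
&\le C_0^2C_2\,E_{\gamma(e)}(\alpha)\exp\bigl(-d_\T(y(s),\gamma(e))\bigr)\\
&\le C_0^2C_2\,E_{y(s)}(\alpha).
\end{align*}
Nothing was assumed here about the position of $y(s)$ in moduli space. Since $\alpha$ is arbitrary, \eqref{kerckhoff} yields
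\[
d_\T(\gamma(s),y(s))\le A:=\log(C_0^2C_2).
\]
As $y$ is onto, the Hausdorff distance between $\gamma[a,b]$ and $g_{ab}$ is at most $A$.

\paragraph{The quasigeodesic inequality}
Cover $g_{ab}$ by at most $\Delta+1$ segments of length at most $1$. If $y(s)$ and $y(t)$ lie in the same segment, then $d_\T(\gamma(s),\gamma(t))\le2A+1$. Choose a simple closed curve of length at most $C_0$ on $\gamma(s)$. By \eqref{compare} and \eqref{kerckhoff}, its length on $\gamma(t)$ is at most $r=C_0^3\exp(2A+1)$. So $|s-t|\le\tau(r)$ by Corollary~\ref{short}. Thus $[a,b]$ is covered by at most $\Delta+1$ sets of diameter at most $\tau(r)$, and
\[
\frac{b-a}{\tau(r)}-1\le d_\T(\gamma(a),\gamma(b))\le\rho(b-a).
\]
Since $a$ and $b$ are arbitrary, $\gamma$ is a quasigeodesic with $\lambda=\max\{\rho,\tau(r)\}$ and $\eta=1$. This finishes the proof when $I$ is compact.

\paragraph{Rays and lines}
Choose $s_0\in I$, taking it to be the endpoint if $I$ is a ray. Exhaust $I$ by increasing intervals $[a_k,b_k]$ containing $s_0$. Give $g_k=g_{a_kb_k}$ the unit speed parameterization in which $g_k(0)$ is the point $y(s_0)$ constructed above. This point is within $A$ of $\gamma(s_0)$, and equals $\gamma(s_0)$ in the case of a ray. Since $\gamma$ is a quasigeodesic, the domains of the $g_k$ converge to a ray or a line, according to the type of $I$. Since $\T$ is proper, a subsequence of the $g_k$ converges uniformly on compact sets to a geodesic $g$. After translating the parameter, $g$ is defined on $I$ and agrees with $\gamma$ on $\partial I$.

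Each point of $g$ is a limit of points within $A$ of $\gamma(I)$. Conversely, given $s\in I$, for all large $k$ the point $\gamma(s)$ is within $A$ of some $g_k(u_k)$, where $|u_k|\le2A+d_\T(\gamma(s_0),\gamma(s))$. Passing to a limit shows that $\gamma(s)$ is within $A$ of $g$. Hence the Hausdorff distance between $\gamma(I)$ and $g(I)$ is at most $A$. \qed

\end{document}
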